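\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{{|\kern-1pt|\kern-1pt| #1 |\kern-1pt|\kern-1pt|}}
\newcommand{\pb}{\overline{\partial}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem 1.1}
\numberwithin{equation}{section}

\begin{document}
\title[Uniqueness for unbounded magnetic potentials]{An elementary proof of uniqueness for a magnetic Schr\"odinger operator with unbounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haberman proved that the Dirichlet-Neumann relation of the operator $-(\nabla+iA)^2+q$ on a ball in $\R^3$ determines $\curl A$ and $q$ when $A$ is small in $W^{s,3}$, $s>0$, and $q\in W^{-1,3}$. We give a short, self-contained proof. Our complex geometrical optics solutions have an amplitude that does not depend on the large parameter, and the resulting source terms are controlled by averaging over that parameter alone. No Fourier restriction or Carleson-Sj\"olin estimate is used. One further lemma removes the smallness assumption.
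\end{abstract}
\maketitle

\section{Boundary data for rough magnetic potentials}
Let $B$ be the open unit ball in $\R^3$. A magnetic potential $A$ and an electric potential $q$, both allowed to be complex, define the operator
\[L_{A,q}u=-(\nabla+iA)^2u+qu\]
and its Dirichlet-Neumann relation
\[\Lambda_{A,q}=\bigl\{\bigl(u|_{\partial B},\ \mathbf n\cdot(\nabla+iA)u|_{\partial B}\bigr): u\in H^1(B),\ L_{A,q}u=0\bigr\},\]
with $\mathbf n$ the outer normal. The Gel'fand-Calder\'on problem asks whether $\curl A$ and $q$ can be recovered from $\Lambda_{A,q}$. Our purpose is to give a simpler proof of the following answer.

\begin{theorem}[Haberman \cite{H18}]\label{main}
For every $s>0$ there is an $\epsilon>0$ with the following property. Let $A_1,A_2\in W^{s,3}$ and $q_1,q_2\in W^{-1,3}$ have support in $\frac12B$, and let $\n{A_j}_{W^{s,3}}\le\epsilon$. If $\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}$, then $\curl A_1=\curl A_2$ and $q_1=q_2$.
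\end{theorem}

The method of complex geometrical optics (CGO) solutions is due to Sylvester and Uhlmann \cite{SU}, who treated $A=0$. Sun \cite{Sun} extended it to $C^2$ magnetic potentials with small curl, and Nakamura, Sun and Uhlmann \cite{NSU} to large smooth ones. The regularity was lowered in several steps, including \cite{Tol,Salo}, until Krupchyk and Uhlmann \cite{KU} reached $A,q\in L^\infty$.

The tools for rougher coefficients come from the conductivity problem. Haberman and Tataru \cite{HT} brought Bourgain spaces and averaging over the CGO parameters to that problem, and Nguyen and Spirn \cite{NS} averaged over all orthonormal frames. Haberman \cite{H15} combined these ideas with the $L^p$ estimates of \cite{KRS} to treat $W^{1,n}$ conductivities for $n=3,4$. Higher dimensions have been approached through bilinear restriction estimates \cite{HKL,PV} and, recently, through trace ideals \cite{CJLT}. These papers concern conductivities, and we know of no proof of Theorem~\ref{main} besides the original one.

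That proof uses solutions $e^{\tau(e_1+ie_2)\cdot x}(a+\psi)$, where $(e_1,e_2,e_3)$ is an orthonormal frame and $\tau$ is large. It has two hard parts. The first is to bound the source term in the equation for $\psi$. In \cite{H18} the amplitude $a$ is built from a truncation of $A$ at frequency $100\tau$, and the source is averaged over $\tau$ and the frame. Since $a$ depends on both, this takes lengthy frequency decompositions \cite[Lemmas 8.5 and 8.6]{H18} and the Carleson-Sj\"olin theorem. The second part is to show that the lower order terms of $L_{A,q}$ are perturbative. It uses Strichartz estimates derived from the Stein-Tomas theorem, together with a decomposition into sectors.

Our main observation is that the source estimate needs no average over frames. For any $f\in H^{-1}$ and any \emph{fixed} frame, the relevant norm of $f$ is small outside a thin set of $\tau$. This is Lemma~\ref{source}, and it comes down to a one-dimensional integral. We therefore freeze the frame and solve the transport equation exactly, without truncating $A$. Then $a$ is independent of $\tau$, and it is enough to know that $a\in H^1\cap L^\infty$, because the source $L_{A,q}a$ is now a single element of $H^{-1}$. Since the frame stays fixed as $\tau\to\infty$, the weak compactness argument that ends \cite{H18} is also unnecessary.

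For the second part, Bernstein's inequality is enough. Haberman already uses it for the low frequencies of the coefficients \cite[Lemma 9.1]{H18}. We apply it on cubes and at all frequencies, so that the curvature of the characteristic set plays no role. The price is a factor $(\log\lambda)^{1/3}$ at frequency $\lambda$, which can be absorbed even at the critical regularity of $q$. We retain from \cite{H18} the overall scheme, the measure $d\tau/(\tau\log\tau)$, and the idea that the amplitude is well behaved for most frames.

Haberman expected that smallness could be removed by pseudodifferential conjugation. Our bound for the magnetic term is uniform in $\tau$, and this allows us to remove it by superposing linear weights instead.

\begin{theorem}\label{large}
Theorem~\ref{main} remains true without the condition $\n{A_j}_{W^{s,3}}\le\epsilon$.
\end{theorem}

The paper is arranged as follows. Section~\ref{s:identity} recalls the integral identity, and Section~\ref{s:transport} constructs the amplitude. Section~\ref{s:spaces} introduces the function spaces. Section~\ref{s:averaging} contains one average over $\tau$ and one over directions, and Section~\ref{s:solve} solves the equation for the remainder. The proof of Theorem~\ref{main} is completed in Section~\ref{s:proof}. Section~\ref{s:large} is needed only for Theorem~\ref{large}.

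Dot products and the pairing $\ip{\cdot,\cdot}$ are bilinear, the Fourier transform is unitary, and $\ip{x}=(1+|x|^2)^{1/2}$. We write $\E$ for the average over the unit sphere $S^2$, whose measure is normalized to $1$. The space $W^{-1,3}$ is the dual of $W^{1,3/2}(\R^3)$. We use without proof only textbook results. Among them are the Sobolev embeddings, by which a compactly supported function in $W^{s,3}$ lies in $L^p\cap H^\delta$ for some $p\in(3,4)$ and $\delta\in(0,1)$.

\section{An integral identity}\label{s:identity}
The material in this section is standard; compare \cite{Sun,KU,H18}. Write
\[L_{A,q}=-\Delta+M_A+V,\qquad \ip{M_Au,v}=i\int A\cdot(u\nabla v-v\nabla u),\qquad V=A\cdot A+q.\]
Since $L^{3/2}\subset W^{-1,3}$, we have $V\in W^{-1,3}$. Since $H^1\subset L^6$, the product of two $H^1$ functions is in $W^{1,3/2}$, and $L_{A,q}$ maps $H^1(\R^3)$ to $H^{-1}(\R^3)$. Its transpose is $L_{-A,q}$.

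For $u,v\in H^1(B)$ put
\[\mathcal B_{A,q}(u,v)=\int_B(\nabla+iA)u\cdot(\nabla-iA)v+\ip{q,uv}.\]
The equation $L_{A,q}u=0$ in $B$ means that $\mathcal B_{A,q}(u,\cdot)$ vanishes on $H^1_0(B)$. The Neumann data of $u$ are then the functional $v|_{\partial B}\mapsto\mathcal B_{A,q}(u,v)$.

In the next two lemmas the coefficients are as in Theorem~\ref{main}, but need not be small.

\begin{lemma}\label{identity}
Suppose that $\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}$, and let
\[T=L_{A_1,q_1}-L_{A_2,q_2}=M_{A_1-A_2}+V_1-V_2.\]
If $u_1,u_2\in H^1(B)$ satisfy $L_{A_1,q_1}u_1=L_{-A_2,q_2}u_2=0$, then $\ip{Tu_1,u_2}=0$.
\end{lemma}
\begin{proof}
Let $w$ be a solution of $L_{A_2,q_2}w=0$ with the same Dirichlet and Neumann data as $u_1$. Then
\[\mathcal B_{A_1,q_1}(u_1,u_2)=\mathcal B_{A_2,q_2}(w,u_2)=\mathcal B_{A_2,q_2}(u_1,u_2).\]
The second equality is the equation for $u_2$, tested on $w-u_1\in H^1_0(B)$.
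\end{proof}

\begin{lemma}\label{gauge}
If $\curl A_1=\curl A_2$, then $\Lambda_{A_1,q_2}=\Lambda_{A_2,q_2}$.
\end{lemma}
\begin{proof}
By the Poincar\'e lemma, $A_1-A_2=\nabla\varphi$ with $\varphi\in W^{1,p}_\loc(\R^3)$ for some $p>3$. The function $\varphi$ is continuous, and it is constant outside $\frac12B$. We take that constant to be zero. Multiplication by $e^{\pm i\varphi}$ is then a bijection of $H^1(B)$ that preserves traces, and $\mathcal B_{A_1,q_2}(u,v)=\mathcal B_{A_2,q_2}(e^{i\varphi}u,e^{-i\varphi}v)$.
\end{proof}

\section{A transport equation}\label{s:transport}
A \emph{frame} is an orthonormal basis $(e_1,e_2,e_3)$ of either orientation. Given a frame, set $x_j=x\cdot e_j$, $z=x_1+ix_2$, $\zeta=e_1+ie_2$ and $\pb=\zeta\cdot\nabla$. Because $\zeta\cdot\zeta=0$, for $a\in H^1_\loc$ and $\tau\in\R$ we have
\begin{equation}\label{conj}
e^{-\tau z}L_{A,q}(e^{\tau z}a)=L_{A,q}a-2\tau(\pb+i\zeta\cdot A)a.
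\end{equation}
The last term vanishes if $a=e^{-i\phi}$ and $\pb\phi=\zeta\cdot A$. For compactly supported $f$, a solution of $\pb\phi=f$ is the Cauchy transform
\[\pb^{-1}f(x)=\frac1{2\pi}\int_{\R^2}\frac{f(x-y_1e_1-y_2e_2)}{y_1+iy_2}\,dy.\]

The next lemma is a qualitative version of \cite[Lemmas 8.2 and 8.3]{H18}. The first half of the proof is Falconer's argument for bounding integrals over planes \cite{Fal}.

\begin{lemma}\label{amplitude}
Let $f\in W^{s,3}$ be supported in $B$. For almost every $e_3\in S^2$ and every frame ending in $e_3$, the function $\phi=\pb^{-1}f$ satisfies $\ip z\phi\in L^\infty$ and $\phi\in H^1_\loc$.
\end{lemma}
\begin{proof}
Recall that $f\in L^p\cap H^\delta$ with $3<p<4$ and $0<\delta<1$. Fix $r\in(2,2p/3)$. Then $g=|f|^r$ lies in $L^1\cap L^b$, where $b=p/r\in(3/2,2)$. By the Hausdorff-Young inequality, $\hat g\in L^\infty\cap L^{b'}$. Since $|\xi|^{-2}\in L^1+L^b$, polar coordinates give
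\[\E\int_\R|\hat g(te_3)|\,dt=\frac1{2\pi}\int_{\R^3}\frac{|\hat g(\xi)|}{|\xi|^2}\,d\xi<\infty.\]
Thus, for almost every $e_3$, the function $x_3\mapsto\int|f|^r\,dx_1dx_2$ has an integrable Fourier transform and is essentially bounded. As $r'<2$, the function $w\mapsto(z-w)^{-1}$ has norm $O(\ip z^{-1})$ in $L^{r'}$ of the unit disc. H\"older's inequality in each plane gives the first claim.

On any given ball, $\phi$ is unchanged if we multiply the Cauchy kernel by a suitable cutoff in $C_c^\infty(\R^2)$. The truncated kernel and its $\pb$ derivative are both finite measures. Its Fourier transform is therefore $O(\ip{\xi\cdot\zeta}^{-1})$, and $|\xi\cdot\zeta|=|\xi\times e_3|$. So $\phi\in H^1_\loc$ provided that
\[\int\ip\xi^2\ip{\xi\times e_3}^{-2}|\hat f(\xi)|^2\,d\xi<\infty.\]
This holds for almost every $e_3$, since $f\in H^\delta$ and
\[\E\ip{\xi\times e_3}^{-2}\le\min\bigl\{1,\ \E|\xi\times e_3|^{2\delta-2}\bigr\}\lesssim_\delta\ip\xi^{2\delta-2}.\qedhere\]
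\end{proof}

We also need an identity of Eskin and Ralston \cite{ER}.

\begin{lemma}\label{er}
Suppose that $f\in L^3$ is supported in $B$ and that $\phi=\pb^{-1}f$ satisfies the conclusions of Lemma~\ref{amplitude}. Then for $k\in\R e_3$,
\[\int fe^{-i\phi}e^{-ik\cdot x}\,dx=\int fe^{-ik\cdot x}\,dx.\]
\end{lemma}
\begin{proof}
The function $w=e^{-i\phi}-1+i\phi$ is $O(\ip z^{-2})$ and vanishes for $|x_3|>1$. By the chain rule, $\pb w=-if(e^{-i\phi}-1)$. Let $\theta\in C_c^\infty(\R^3)$ equal $1$ on $B$. Since $\pb e^{-ik\cdot x}=0$, integration by parts gives, for large $R$,
\[\int(\pb w)e^{-ik\cdot x}\,dx=-R^{-1}\int w\,e^{-ik\cdot x}(\pb\theta)(x/R)\,dx.\]
The last integrand is $O(R^{-2})$ and is supported in a set of volume $O(R^2)$. Now let $R\to\infty$.
\end{proof}

\section{The $X_\tau$ spaces}\label{s:spaces}
Fix $\omega\in S^2$ and $\tau\ge2$; eventually $\omega$ will be $e_1$. For a differential operator $S$, write $S_{\pm\tau}=e^{\mp\tau\omega\cdot x}Se^{\pm\tau\omega\cdot x}$. Thus
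\[L_{A,q,\pm\tau}=-\Delta_{\pm\tau}+M_{A,\pm\tau}+V,\qquad M_{A,\pm\tau}=M_A\mp2i\tau\,\omega\cdot A.\]
The symbol of $\Delta_{\pm\tau}$ vanishes on the circle $\Sigma=\{\xi:\xi\cdot\omega=0,\ |\xi|=\tau\}$. Set
\[d(\xi)=\dist(\xi,\Sigma),\qquad m_\tau=(1+d)(\tau+d),\]
and note that $|\xi\cdot\omega|\le d(\xi)$. We use the mutually dual norms
\[\n u_{X_\tau}=\n{m_\tau^{1/2}\hat u}_2,\qquad\n f_{X_\tau^*}=\n{m_\tau^{-1/2}\hat f}_2.\]
Up to a frequency shift and equivalence of norms, these are the inhomogeneous Bourgain spaces of \cite{HT}. As sets, $X_\tau=H^1$ and $X^*_\tau=H^{-1}$. We write $\tn S_\tau$ for the norm of an operator $S:X_\tau\to X^*_\tau$. In Sections~\ref{s:spaces}--\ref{s:solve}, implicit constants do not depend on $\omega$ or $\tau$.

\begin{lemma}\label{carleman}
If $v\in C_c^\infty(B)$, then $\n v_{X_\tau}\le7\n{\Delta_{\pm\tau}v}_{X^*_\tau}$.
\end{lemma}
\begin{proof}
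Write $\xi=\xi_1\omega+\xi'$ with $\xi'\perp\omega$. The symbol of $-\Delta_{\pm\tau}$ is
\[(|\xi'|-\tau\mp i\xi_1)(|\xi'|+\tau\pm i\xi_1).\]
Its modulus is at least $d\max\{d,\tau\}$, and hence at least $m_\tau/4$ where $d>1$. Since $v$ is supported in $|x\cdot\omega|\le1$, Cauchy-Schwarz and Plancherel in one variable give $|\hat v(\xi_1,\xi')|^2\le\pi^{-1}\int|\hat v(t,\xi')|^2\,dt$. Therefore
\[\int_{d\le1}|\hat v|^2\le\int_{|\xi_1|\le1}|\hat v|^2\le\frac23\int|\hat v|^2,\qquad\text{so}\qquad\int_{d\le1}|\hat v|^2\le2\int_{d>1}|\hat v|^2.\]
As $m_\tau$ increases with $d$, we get $\n v_{X_\tau}^2\le3\int_{d>1}m_\tau|\hat v|^2\le48\n{\Delta_{\pm\tau}v}^2_{X^*_\tau}$.
\end{proof}

Split $u=u^l+u^h$ by restricting $\hat u$ to $|\xi|\le2\tau$ and to $|\xi|>2\tau$. We have $m_\tau\ge\tau$ everywhere, and $m_\tau\ge|\xi|^2/4$ in the second region. Hence
\begin{equation}\label{l2}
\tau^{1/2}\n u_2+\tau^{-1}\n{\nabla u^l}_{X_\tau}+\tau\n{u^h}_2+\n{\nabla u^h}_2\lesssim\n u_{X_\tau}.
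\end{equation}

\begin{lemma}\label{high}
Let $(u',v')$ be one of the pairs $(u^h,v^h)$, $(u^h,v^l)$, $(u^l,v^h)$. Then
\[\tau\n{u'v'}_{3/2}+\n{u'\nabla v'}_{3/2}+\n{v'\nabla u'}_{3/2}\lesssim\n u_{X_\tau}\n v_{X_\tau}.\]
\end{lemma}
\begin{proof}
The Hausdorff-Young and H\"older inequalities give
\[\n{u^l}_6\lesssim\n{\widehat{u^l}}_{6/5}\le\Bigl(\int_{|\xi|\le2\tau}(\tau d)^{-3/2}\,d\xi\Bigr)^{1/3}\n u_{X_\tau}.\]
The integral is finite because $\Sigma$ has codimension two, and by scaling it does not depend on $\tau$. With \eqref{l2} and the Sobolev inequality, this yields
\[\n{u^l}_6+\tau^{-1}\n{\nabla u^l}_6+\n{u^h}_6\lesssim\n u_{X_\tau}.\]
In each product, put a high frequency factor in $L^2$ and the other factor in $L^6$. When both factors have high frequency, any derivative goes with the $L^2$ factor.
\end{proof}

\section{Two averaging estimates}\label{s:averaging}
We first average over $\tau$, keeping all directions fixed. Give $[2,\infty)$ the measure
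\[d\rho=\frac{d\tau}{\tau\log\tau}.\]
Call a function $Z(\tau)\ge0$ \emph{negligible} if, for every $\delta>0$, we have $Z\le\delta$ outside a set of finite $\rho$-measure. Functions that tend to zero at infinity are negligible, and so are functions in $L^p(\rho)$ with $p<\infty$. Finite sums and square roots of negligible functions are negligible. Every half-line has infinite measure, so \emph{a negligible function tends to zero along some sequence $\tau\to\infty$.}

\begin{lemma}\label{source}
For every $f\in H^{-1}(\R^3)$ and all $\omega,\eta\in S^2$, the function $\tau\mapsto\n{e^{i\tau\eta\cdot x}f}_{X^*_\tau}$ is negligible.
\end{lemma}
\begin{proof}
Since $\bigl||\xi|-\tau\bigr|\le d(\xi)$, we have $\tau+\bigl||\xi|^2-\tau^2\bigr|\le2m_\tau(\xi)$. Applying this at the point $\xi+\tau\eta$ gives
\[\n{e^{i\tau\eta\cdot x}f}^2_{X^*_\tau}\le2\int\kappa(\tau,\xi)\,\frac{|\hat f(\xi)|^2}{\ip\xi^2}\,d\xi,\qquad\kappa=\frac{\ip\xi^2}{\tau+\bigl||\xi|^2+2\tau\eta\cdot\xi\bigr|}.\]
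Write $\kappa=\kappa_0+\kappa_1$, where $\kappa_1$ is the restriction of $\kappa$ to the set
\begin{equation}\label{resonant}
\bigl||\xi|^2+2\tau\eta\cdot\xi\bigr|<|\xi|^2/2.
\end{equation}
Then $\kappa_0\le\min\{2,\ip\xi^2/\tau\}$, so its contribution tends to zero by dominated convergence.

Now fix $\xi$ such that \eqref{resonant} holds for some $\tau\ge2$. Then $\eta\cdot\xi<0$. With $\tau_0=|\xi|^2/(2|\eta\cdot\xi|)$, we have $|\xi|\le2\tau_0$ and
\[|\xi|^2+2\tau\eta\cdot\xi=|\xi|^2(\tau_0-\tau)/\tau_0.\]
So \eqref{resonant} says that $|\tau-\tau_0|<\tau_0/2$, and in particular $\tau_0>1$. For such $\tau$,
\[\kappa_1\le\frac1\tau+\frac{1}{\tau|\xi|^{-2}+|\tau-\tau_0|/\tau_0}\lesssim\frac{\tau_0}{1+|\tau-\tau_0|}.\]
It follows that, uniformly in $\xi$,
\[\int\kappa_1(\tau,\xi)\,d\rho(\tau)\lesssim\frac1{\log2\tau_0}\int_{|\tau-\tau_0|<\tau_0/2}\frac{d\tau}{1+|\tau-\tau_0|}\lesssim1.\]
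By Fubini's theorem, the contribution of $\kappa_1$ belongs to $L^1(\rho)$.
\end{proof}

The second average is over $\omega$, and it will be applied only to the coefficients. The letters $\lambda,\mu,\nu$ range over $1,2,4,\dotsc$. Fix an even function $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let $D=-i\nabla$. Define $P_1=\chi(|D|)$ and $P_\lambda=\chi(|D|/\lambda)-\chi(2|D|/\lambda)$ for $\lambda\ge2$. We recall the standard bounds
\begin{equation}\label{besov}
\n{P_\lambda f}_3\lesssim_s\lambda^{-s}\n f_{W^{s,3}},\qquad\sum_\lambda\lambda^{-3}\n{P_\lambda f}_3^3\lesssim\n f^3_{W^{-1,3}}.
\end{equation}
For the second, write $f=F_0+\dv F$ with $F_0,F\in L^3$, and note that $g\mapsto(P_\lambda g)_\lambda$ maps $L^p$ to $\ell^pL^p$ for $p=2,\infty$, hence for $p=3$.

Let $P^\omega_{\le\nu}=\chi(\omega\cdot D/(4\nu))$, and put
\[N_\lambda(f,\omega)=\sup_\nu\,(\lambda/\nu)^{1/3}\n{P^\omega_{\le\nu}P_\lambda f}_3.\]
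The interpolation argument below is that of \cite[Lemma 5.1]{H15}.

\begin{lemma}\label{slab}
We have $\E N_\lambda(f,\omega)^3\lesssim(\log2\lambda)\n{P_\lambda f}_3^3$.
\end{lemma}
\begin{proof}
If $\nu\ge\lambda$, then $P^\omega_{\le\nu}P_\lambda=P_\lambda$. So only the $O(\log2\lambda)$ values $\nu\le\lambda$ matter, and we may assume $\lambda\ge2$. Let $\tilde P_\lambda$ be a smooth cutoff to $|\xi|\sim\lambda$ with $\tilde P_\lambda P_\lambda=P_\lambda$. Regard $g\mapsto P^\omega_{\le\nu}\tilde P_\lambda g$ as a map from $L^p(\R^3)$ to $L^p(S^2\times\R^3)$. Its norm is $O(1)$ for $p=\infty$. For $p=2$ it is $O((\nu/\lambda)^{1/2})$ by Plancherel, since $\{\omega:|\omega\cdot\xi|\le8\nu\}$ has measure at most $8\nu/|\xi|$. The Riesz-Thorin theorem gives
\[(\lambda/\nu)\,\E\n{P^\omega_{\le\nu}P_\lambda f}_3^3\lesssim\n{P_\lambda f}_3^3,\]
and we sum this over $\nu\le\lambda$.
\end{proof}

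\section{Solvability of $L_{A,q,\tau}$}\label{s:solve}
A single bilinear estimate handles both potentials.

\begin{lemma}\label{bilinear}
For $f\in W^{-1,3}$ and $u,v\in X_\tau$,
\[\Bigl|\int(P_\lambda f)\,uv\Bigr|\lesssim\tau^{-1}N_\lambda(f,\omega)\n u_{X_\tau}\n v_{X_\tau}.\]
\end{lemma}
\begin{proof}
Let $u_\mu$ be obtained by restricting $\hat u$ to $\{\mu\le1+d<2\mu\}$, and define $v_\nu$ in the same way. Then $\sum_\mu\mu\n{u_\mu}_2^2\le\tau^{-1}\n u^2_{X_\tau}$, and likewise for $v$. By symmetry, it is enough to sum the terms with $\mu\le\nu$. The product $u_\mu v_\nu$ then has Fourier support in $|\xi\cdot\omega|\le4\nu$, so in such a term we may replace $P_\lambda f$ by $g=P^\omega_{\le\nu}P_\lambda f$.

Tile frequency space by cubes $Q$ of side $\lambda$. For each of them,
\begin{equation}\label{volume}
|Q\cap\{d<2\mu\}|\lesssim\lambda\mu^2.
\end{equation}
This is clear if $\mu\ge\lambda$. Otherwise the set lies within distance $2\mu$ of an arc of length $O(\lambda)$, so it is covered by $O(\lambda/\mu)$ balls of radius $3\mu$.

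Let $u_{\mu,Q}$ be the part of $u_\mu$ with frequencies in $Q$. Let $v_{\nu,Q}$ be the part of $v_\nu$ with frequencies in $-Q+[-2\lambda,2\lambda]^3$; these larger cubes have bounded overlap. As $\hat g$ is supported in $|\xi|\le2\lambda$, we have $\int gu_\mu v_\nu=\sum_Q\int gu_{\mu,Q}v_{\nu,Q}$. We now use Bernstein's inequality $\n w_6\lesssim|\supp\hat w|^{1/3}\n w_2$ with \eqref{volume}, and then Cauchy-Schwarz in $Q$:
\begin{align*}
\Bigl|\int gu_\mu v_\nu\Bigr|&\le\n g_3\sum_Q\n{u_{\mu,Q}}_6\n{v_{\nu,Q}}_2\\
&\lesssim(\nu/\lambda)^{1/3}N_\lambda(f,\omega)\,(\lambda\mu^2)^{1/3}\n{u_\mu}_2\n{v_\nu}_2\\
&=N_\lambda(f,\omega)\,(\mu/\nu)^{1/6}\,\mu^{1/2}\n{u_\mu}_2\,\nu^{1/2}\n{v_\nu}_2.
\end{align*}
Schur's test sums this over $\mu\le\nu$.
\end{proof}

\begin{lemma}\label{norms}
Let $A\in W^{s,3}(\R^3)$ and $V\in W^{-1,3}(\R^3)$.
\begin{enumerate}
\item[(i)] There is a function $K_A$ on $S^2$ with $\E K_A\lesssim_s\n A_{W^{s,3}}$ such that $\tn{M_{A,\pm\tau}}_\tau\le K_A(\omega)$ for all $\tau\ge2$.
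\item[(ii)] For almost every $\omega$, the function $\tau\mapsto\tn V_\tau$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $u,v$ of norm one in $X_\tau$, and split both into low and high frequencies. When a coefficient is paired with a product of two low frequency factors, only its pieces with $\lambda\le8\tau$ contribute.

(i) We must bound $\int A\cdot(u\nabla v-v\nabla u\mp2\tau\omega\,uv)$. The terms with a high frequency factor are $O(\n A_3)$ by Lemma~\ref{high}. The remaining term is $O(\sum_\lambda N_\lambda(A,\omega))$ by Lemma~\ref{bilinear} and \eqref{l2}. So we let $K_A$ be a multiple of $\n A_3+\sum_\lambda N_\lambda(A,\omega)$. Lemma~\ref{slab} and \eqref{besov} give
\[\E K_A\lesssim_s\sum_\lambda(\log2\lambda)^{1/3}\lambda^{-s}\n A_{W^{s,3}}\lesssim_s\n A_{W^{s,3}}.\]

(ii) Given $\delta>0$, choose $V'\in L^3$ with $\n{V-V'}_{W^{-1,3}}\le\delta$. By Lemma~\ref{high}, the terms of $\ip{V,uv}$ with a high frequency factor are $O(\delta+\tau^{-1}\n{V'}_3)$. Lemma~\ref{bilinear} now shows that, as $\tau\to\infty$,
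\[\tn V_\tau\lesssim o(1)+Z(\tau),\qquad Z(\tau)=\sum_{\lambda\le8\tau}\frac\lambda\tau\,n_\lambda,\qquad n_\lambda=\frac{N_\lambda(V,\omega)}\lambda.\]
The weights $\lambda/\tau$ sum to at most $16$. Hence, by H\"older's inequality,
\[\int Z^3\,d\rho\lesssim\sum_\lambda n_\lambda^3\int_{\max\{2,\lambda/8\}}^\infty\frac{\lambda\,d\tau}{\tau^2\log\tau}\lesssim\sum_\lambda\frac{n_\lambda^3}{\log2\lambda}.\]
By Lemma~\ref{slab} and \eqref{besov}, the average of the last sum is $O(\n V^3_{W^{-1,3}})$. Thus $Z\in L^3(\rho)$ for almost every $\omega$.
\end{proof}

Say that $\omega$ is \emph{admissible} for $A$ if there is a constant $C$ such that
\begin{equation}\label{admissible}
\tn{M_{\tilde A,\pm\tau}}_\tau\le C,\qquad\n v_{X_\tau}\le C\n{(-\Delta_{\pm\tau}+M_{\tilde A,\pm\tau})v}_{X^*_\tau}
\end{equation}
for all large $\tau$, all $v\in C_c^\infty(B)$, and $\tilde A\in\{A,-A\}$. Smallness is used only in the next lemma.

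\begin{lemma}\label{small}
There is an $\epsilon=\epsilon(s)>0$ such that, if $\n A_{W^{s,3}}\le\epsilon$, then every $\omega$ outside a set of measure at most $1/3$ is admissible for $A$.
\end{lemma}
\begin{proof}
By Lemma~\ref{norms}(i) and Chebyshev's inequality, $K_A\le1/14$ outside such a set. For these $\omega$, Lemma~\ref{carleman} gives \eqref{admissible} with $C=14$.
\end{proof}

\begin{lemma}\label{solve}
Let $\omega$ be admissible for $A$ with constant $C$. Suppose that $\tau$ is large and that $\tn{A\cdot A+q}_\tau\le1/(2C)$. Then for every $f\in X^*_\tau$ and either sign, there is a $\psi\in X_\tau$ with
\[L_{A,q,\pm\tau}\psi=f\ \text{ in }B,\qquad\n\psi_{X_\tau}\le2C\n f_{X^*_\tau}.\]
\end{lemma}
\begin{proof}
The transpose of $L_{A,q,\pm\tau}$ is $L'=L_{-A,q,\mp\tau}$. By \eqref{admissible}, it satisfies $\n v_{X_\tau}\le2C\n{L'v}_{X^*_\tau}$ for $v\in C_c^\infty(B)$. So $L'v\mapsto\ip{f,v}$ is a well-defined functional on a subspace of $X^*_\tau$, of norm at most $2C\n f_{X^*_\tau}$. By the Hahn-Banach theorem it is represented by some $\psi\in X_\tau$ of the same norm.
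\end{proof}

\section{Proof of the main theorem}\label{s:proof}
\begin{restated}
For every $s>0$ there is an $\epsilon>0$ with the following property. Let $A_1,A_2\in W^{s,3}$ and $q_1,q_2\in W^{-1,3}$ have support in $\frac12B$, and let $\n{A_j}_{W^{s,3}}\le\epsilon$. If $\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}$, then $\curl A_1=\curl A_2$ and $q_1=q_2$.
\end{restated}
\begin{proof}
Let $\alpha=A_1-A_2$ and $V_j=A_j\cdot A_j+q_j$. Let $T=M_\alpha+V_1-V_2$, with transpose $T'=-M_\alpha+V_1-V_2$.

We begin by choosing the frame. By Lemmas~\ref{small} and~\ref{norms}(ii), there is a set $G\subset S^2$ of positive measure such that each $\omega\in G$ is admissible for $A_1$ and $A_2$ and makes $\tn{V_1}_\tau$ and $\tn{V_2}_\tau$ negligible. By Fubini's theorem on the set of frames, there is a set $E\subset S^2$ of positive measure such that each $e_3\in E$ is orthogonal to some $e_1\in G$. After removing a null set from $E$, we may assume that Lemma~\ref{amplitude} applies to all components of $A_1$ and $A_2$. Fix such $e_3$ and $e_1$, complete them to a frame in either way, and let $\omega=e_1$. Fix also $k\in\R e_3$.

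Next we define the amplitudes. Let $\phi_j=\pb^{-1}(\zeta\cdot A_j)$, let $\theta\in C_c^\infty(\R^3)$ equal $1$ on $B$, and set
\[a_1=\theta e^{-i\phi_1}e^{-ik\cdot x},\qquad a_2=\theta e^{i\phi_2}.\]
By Lemma~\ref{amplitude} and the chain rule, $a_j\in H^1\cap L^\infty$. Hence the four distributions
\[f_1=L_{A_1,q_1}a_1,\qquad g_1=Ta_1,\qquad f_2=L_{-A_2,q_2}a_2,\qquad g_2=T'a_2\]
lie in $H^{-1}$, and none of them depends on $\tau$. By Lemma~\ref{source} and the choice of $\omega$, the sum of the six quantities
\[\n{e^{i\tau x_2}f_1}_{X^*_\tau},\quad\n{e^{i\tau x_2}g_1}_{X^*_\tau},\quad\n{e^{-i\tau x_2}f_2}_{X^*_\tau},\quad\n{e^{-i\tau x_2}g_2}_{X^*_\tau},\quad\tn{V_1}_\tau,\quad\tn{V_2}_\tau\]
is negligible. From now on, $\tau\to\infty$ along a sequence on which all six tend to zero.

In $B$ we have $(\pb+i\zeta\cdot A_1)a_1=(\pb-i\zeta\cdot A_2)a_2=0$, so \eqref{conj} gives
\[L_{A_1,q_1,\tau}(e^{i\tau x_2}a_1)=e^{i\tau x_2}f_1,\qquad L_{-A_2,q_2,-\tau}(e^{-i\tau x_2}a_2)=e^{-i\tau x_2}f_2\]
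there. We cancel these right-hand sides by Lemma~\ref{solve}. This produces $\psi_1,\psi_2$ with $\n{\psi_j}_{X_\tau}\to0$ such that
\[u_1=e^{\tau x_1}(e^{i\tau x_2}a_1+\psi_1),\qquad u_2=e^{-\tau x_1}(e^{-i\tau x_2}a_2+\psi_2)\]
belong to $H^1(B)$ and solve $L_{A_1,q_1}u_1=L_{-A_2,q_2}u_2=0$ in $B$.

Now apply Lemma~\ref{identity}. Since $e^{-\tau z}Te^{\tau z}=T-2i\tau\zeta\cdot\alpha$, it reads
\begin{align*}
0={}&\ip{Ta_1,a_2}-2i\tau\int(\zeta\cdot\alpha)a_1a_2\\
&+\ip{e^{i\tau x_2}g_1,\psi_2}+\ip{e^{-i\tau x_2}g_2,\psi_1}+\ip{T_\tau\psi_1,\psi_2}\\
&-2i\tau\int(\zeta\cdot\alpha)\bigl(e^{i\tau x_2}a_1\psi_2+e^{-i\tau x_2}a_2\psi_1\bigr).
\end{align*}
The second line tends to zero by the choice of the sequence, since $\tn{T_\tau}_\tau$ stays bounded by \eqref{admissible}. The third line is $O(\tau^{1/2}\n\alpha_2)$, because $a_j\in L^\infty$ and $\n{\psi_j}_2\lesssim\tau^{-1/2}$ by \eqref{l2}. On $B$ we have $a_1a_2=e^{-i(\phi_1-\phi_2)}e^{-ik\cdot x}$, where $\phi_1-\phi_2=\pb^{-1}(\zeta\cdot\alpha)$. So Lemma~\ref{er} evaluates the integral in the first line, and we arrive at
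\begin{equation}\label{final}
\ip{Ta_1,a_2}-2i\tau(2\pi)^{3/2}\,\zeta\cdot\hat\alpha(k)=O(\tau^{1/2}\n\alpha_2)+o(1).
\end{equation}

The first term of \eqref{final} does not depend on $\tau$. Dividing by $\tau$, we find $(e_1+ie_2)\cdot\hat\alpha(k)=0$. The same holds with $-e_2$ in place of $e_2$, so $k\times\hat\alpha(k)=0$. This is true for all $k$ in the cone $\R E$, which has positive measure. Since $\alpha$ has compact support, $\hat\alpha$ is real-analytic. Therefore $k\times\hat\alpha(k)$ vanishes identically, which means that $\curl A_1=\curl A_2$.

By Lemma~\ref{gauge}, we now have $\Lambda_{A_1,q_1}=\Lambda_{A_1,q_2}$. We may thus assume from the start of the proof that $A_2=A_1$. Then $\alpha=0$, $T=q_1-q_2$, and $a_1a_2=e^{-ik\cdot x}$ on $B$. In this case \eqref{final} says that $\hat q_1=\hat q_2$ on a cone of positive measure. By analyticity, $q_1=q_2$.
\end{proof}

\section{Large magnetic potentials}\label{s:large}
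Slightly convex Carleman weights are a familiar way to absorb large bounded first order terms; see \cite{DKSU,KU} and, in Bourgain spaces, \cite{CR}. Here we obtain the effect of the weight $e^{\tau t+Rt^2/2}$, where $t=x\cdot\omega$, by integrating the estimates for the linear weights tangent to it.

\begin{lemma}\label{convex}
If $\omega$ is admissible for $A\in L^3$, and $A'\in C_c^\infty(\R^3)$, then $\omega$ is admissible for $A+A'$.
\end{lemma}
\begin{proof}
Implicit constants may now depend on $A$, $A'$ and $\omega$. The pointwise bound $|M_{A',\pm\tau}v|\lesssim\tau|v|+|\nabla v|$ and \eqref{l2} give $\tn{M_{A',\pm\tau}}_\tau\lesssim1$. For the second condition in \eqref{admissible}, we can change the signs of $\omega$ and of $(A,A')$. So it suffices to prove, for $S=-\Delta+M_{A+A'}$ and large $\tau$, that
\begin{equation}\label{goal}
\n{e^{\tau t}u}_{X_\tau}\lesssim\n{e^{\tau t}Su}_{X^*_\tau},\qquad u\in C_c^\infty(B).
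\end{equation}

Let $R\ge1$, and let $\tau\ge4R$ be large. For $|r|\le2$, set $\sigma=\tau+Rr\sim\tau$ and
\begin{gather*}
g_r=e^{-R(t-r)^2/4},\qquad w_r=e^{\sigma t-Rr^2/2}=g_r^2\,e^{\tau t+Rt^2/2},\\
h=e^{\tau t+Rt^2/2}(\tau|u|+|\nabla u|),\qquad I(r)=\n{w_ru}_{X_\sigma}.
\end{gather*}
Until $R$ is fixed, constants do not depend on it. We have $\n{g_r}_{L^4(\R)}\sim R^{-1/8}$ and $m_\sigma\ge\sigma(1+|\xi\cdot\omega|)$. H\"older's inequality and the embedding $H^{1/2}(\R)\subset L^4(\R)$ in the variable $t$ therefore give the first of the following bounds, and the second is its dual:
\begin{equation}\label{local}
\n{g_rv}_2\lesssim\tau^{-1/2}R^{-1/8}\n v_{X_\sigma},\qquad\n{g_rf}_{X^*_\sigma}\lesssim\tau^{-1/2}R^{-1/8}\n f_2.
\end{equation}

Take $v=w_ru$, so that $g_r^3h\lesssim g_r(\tau|v|+|\nabla v|)$. Apply \eqref{local} to $v$ and $\nabla v^l$, and use \eqref{l2} with parameter $\sigma$. Since $\tau^{1/2}R^{-1/8}\ge1$, we obtain
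\begin{equation}\label{lower}
\n{g_r^3h}_2\lesssim\tau^{1/2}R^{-1/8}I(r).
\end{equation}
On the other hand, $|w_rM_{A'}u|\lesssim g_r^2h$. So \eqref{local} and the admissibility of $\omega$ for $A$, used at the parameter $\sigma$, give
\begin{equation}\label{upper}
I(r)\lesssim\n{w_rSu}_{X^*_\sigma}+\tau^{-1/2}R^{-1/8}\n{g_rh}_2.
\end{equation}
For $|t|\le1$, both $\int_{-2}^2g_r(t)^2\,dr$ and $\int_{-2}^2g_r(t)^6\,dr$ are comparable to $R^{-1/2}$. Hence $\int_{-2}^2\n{g_rh}_2^2\,dr\sim\int_{-2}^2\n{g_r^3h}_2^2\,dr$. Squaring \eqref{upper}, integrating, and using \eqref{lower}, we get
\[\int_{-2}^2I(r)^2\,dr\lesssim\int_{-2}^2\n{w_rSu}^2_{X^*_\sigma}\,dr+R^{-1/2}\int_{-2}^2I(r)^2\,dr.\]
Fix $R$ so large that the last term can be absorbed.

Since $|\sigma-\tau|\le2R$, we now have $m_\sigma\sim m_\tau$. On $B$, the functions $(e^{-\tau t}w_r)^{\pm1}$ agree with members of a bounded subset of $C_c^\infty(\R^3)$ that does not depend on $\tau$. Such functions are uniformly bounded multipliers on $X_\tau$ and $X^*_\tau$, by Young's inequality and the bound $m_\tau(\xi+\xi')\le(1+|\xi'|)^2m_\tau(\xi)$. As $u$ and $Su$ are compactly supported in $B$, it follows that $I(r)\sim\n{e^{\tau t}u}_{X_\tau}$ and $\n{w_rSu}_{X^*_\sigma}\sim\n{e^{\tau t}Su}_{X^*_\tau}$. This proves \eqref{goal}.
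\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
By density, each $A_j$ is the sum of a field in $C_c^\infty(\R^3)$ and a field of norm at most $\epsilon(s)$ in $W^{s,3}$. By Lemmas~\ref{small} and~\ref{convex}, there is a set of directions of measure at least $1/3$ that are admissible for both $A_1$ and $A_2$. This is the only consequence of smallness that was used in Section~\ref{s:proof}.
\end{proof}

\end{document}
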